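\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\sign}{sign}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Metrics suited to closed curves, by uniformization]
{Hyperbolic metrics suited to closed curves, by uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aougab, Gaster, Patel and Sapir proved that a closed curve with $k\ge 1$
self-intersections on a surface $S$ has length at most $C(S)\sqrt{k}$ in some
hyperbolic metric of injectivity radius at least $1/(2\sqrt{k})$. We give a
short proof of this theorem, including the bound on the injectivity radius,
from classical function theory and the collar lemma. The metric is obtained by
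thickening the curve to a flat band, uniformizing, collapsing the middle of
each thin collar, and uniformizing again. The proof gives
$C(S)=47\sqrt{|\chi(S)|}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected, oriented surface $S$ of finite type with $\chi(S)<0$. By a
theorem of Scott \cite{Scott}, each closed curve on $S$ has a simple lift, up
to homotopy, in some finite cover. Patel \cite{Patel} bounded the degree of
this cover in terms of hyperbolic length. To turn that into a bound in terms of
self-intersection number, Aougab, Gaster, Patel and Sapir \cite{AGPS} built a
metric in which the given curve is short and no closed geodesic is too short.
The purpose of this note is to give a simpler construction of such a metric.

Our hyperbolic metrics are complete and of finite area, with cusps at the
punctures of $S$ and with geodesic boundary. (Flaring ends are covered too,
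since attaching funnels does not change the closed geodesics.) We write
$\ell_\rho(\gamma)$ for the infimum of $\rho$-length in the free homotopy class
of $\gamma$, and $\sys(\rho)$ for the length of a shortest closed geodesic,
boundary curves included. As in \cite{AGPS}, where cusps are also allowed, the
\emph{injectivity radius} of $\rho$ is understood to be $\sys(\rho)/2$. A curve
has \emph{at most $k$ self-intersections} if it is homotopic to an immersion
whose only multiple points are at most $k$ transverse double points.

\begin{theorem}[{\cite[Thm.~1.4]{AGPS}}]\label{thm:AGPS}
There is a constant $C=C(S)$ with the following property. For every $k\ge1$ and
every closed curve $\gamma$ on $S$ with at most $k$ self-intersections, some
hyperbolic metric $\rho$ on $S$ has injectivity radius at least $1/(2\sqrt k)$
and satisfies $\ell_\rho(\gamma)\le C\sqrt k$.
\end{theorem}

\subsection{Length versus systole}
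We prove an explicit version, in which the lower bound on the systole is a free
parameter.

\begin{theorem}\label{thm:main}
Let $k\ge 1$ and $0<\epsilon\le 1$. For every closed curve $\gamma$ on $S$ with
at most $k$ self-intersections there is a hyperbolic metric $\rho$ on $S$ with
\[
\sys(\rho)\ge\epsilon
\qquad\text{and}\qquad
\ell_\rho(\gamma)\le 8\sqrt{\pi|\chi(S)|\,k}+32\,\epsilon k .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:AGPS}]
Take $\epsilon=1/\sqrt k$. Since $8\sqrt\pi+32<47$, we may take
$C=47\sqrt{|\chi(S)|}$.
\end{proof}

In outline, we choose a conformal structure in which $\gamma$ is the core of an
immersed flat band of width $1$ and length $4k$. The Cauchy--Schwarz inequality
then shows that $\gamma$ has hyperbolic length $O(\sqrt k)$. To raise the
systole, we collapse the part of each collar that has circumference less than
$\epsilon$, and uniformize the result. The Ahlfors--Schwarz lemma shows that
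the new systole is at least $\epsilon$. Koebe's theorem shows that the curve
winds only $O(k)$ times in the collapsed parts, and each turn now costs
$O(\epsilon)$.

\subsection{Earlier work}
The proof in \cite{AGPS} rests on Sapir's work \cite{Sapir}, which supplies a
pants decomposition crossed $O(\sqrt k)$ times by $\gamma$ and a system of
inequalities for the twisting numbers of the arcs of $\gamma$. Cuff lengths are
then chosen to balance the contributions of these arcs, and the resulting bound
on $C$ is exponential in $|\chi(S)|$. We use no results from either paper, and
we need neither pants decompositions nor twisting numbers.

The argument closest to ours is due to Aougab and Souto
\cite[Thm.~1.2]{AS}. Using circle packings, they find a metric with
$\ell_\rho(\gamma)\le4\sqrt{2|\chi(S)|k}$. Their numerical constant is better
than ours, but their lower bound on the systole is
$e^{-4\sqrt{2|\chi(S)|k}}$, so they do not recover Theorem \ref{thm:AGPS}. The
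idea of bounding the length of $\gamma$ by Cauchy--Schwarz and the area of the
surface is theirs. We carry it out with the classical length--area method
\cite[Ch.~4]{AhlforsBook}, so that ordinary uniformization replaces the circle
packing theorem.

Two other devices are borrowed. Building a flat structure with a square at each
crossing goes back to Thurston \cite{Thurston}, and maps that collapse a flat
cylinder to a circle are familiar from grafting (see e.g.\ \cite{Tanigawa}).
What appears to be new is the use of such a collapse, together with the
theorems of Ahlfors and Koebe, to control the systole.

We construct the band in Section \ref{sec:band} and collapse the collars in
Section \ref{sec:collars}. Section \ref{sec:proof} contains the length estimate
and some closing remarks. Until the last step of the proof we assume that $S$
has no boundary; it may have punctures.

\section{A conformal model for closed curves}\label{sec:band}

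A Riemann surface has \emph{finite type} if it is a compact Riemann surface
with finitely many points removed. If it is homeomorphic to $S$, then by
uniformization and Gauss--Bonnet it has a complete conformal hyperbolic metric,
of area $2\pi|\chi(S)|$. Consider the flat band
\[
W=\{\,w=s+it\in\C/4k\Z \;:\; |t|<1/2\,\}.
\]

\begin{lem}\label{lem:band}
There are a Riemann surface structure $X$ of finite type on $S$ and a
holomorphic immersion $\phi\colon W\to X$ such that:
\begin{enumerate}
\item each curve $\gamma_t(s)=\phi(s+it)$ is homotopic to $\gamma$;
\item each point of $X$ has at most two preimages under $\phi$;
\item $\phi$ is injective on each open disc of radius $1/4$ in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
After adding small curls, we may assume that $\gamma$ has exactly $k$ double
points. Its image is then a four-valent graph with $k$ vertices and $2k$ edges.
A regular neighborhood of this graph is made of one square for each vertex and
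one for each edge. Make these Euclidean unit squares, glued isometrically, with
$\gamma$ running along their midlines. Extend this flat metric to any
Riemannian metric on the closed surface obtained by filling in the punctures,
and let $X$ be the induced conformal structure on $S$.

The curve $\gamma$ passes alternately through vertex squares and edge squares,
visiting each vertex square twice and each edge square once. Laying these $4k$
squares end to end gives an orientation-preserving local isometry $\phi$ from
$W$ that satisfies (1) and (2). A disc of radius $1/4$ lies in the interior of
the union of two consecutive squares of $W$. These map to different squares of
$X$, which gives (3).
\end{proof}

Let $\sigma$ be the hyperbolic metric of $X$.

\begin{rem}
The length bound alone is now immediate. Write $\phi^*\sigma=v\,|dw|$. Averaging
the lengths of the curves $\gamma_t$ and using (2), we get
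\[
\ell_\sigma(\gamma)\le\iint_W v\le\Big(4k\iint_W v^2\Big)^{1/2}
\le 4\sqrt{\pi|\chi(S)|\,k}.
\]
\end{rem}

\section{Collapsing thin collars}\label{sec:collars}

\subsection{Two classical facts}
For $l>0$, the annulus
\[
A_l=\{\,z=x+iy\in\C/\Z \;:\; |y|<\pi/(2l)\,\}
\]
has complete hyperbolic metric $\lambda_l(y)\,|dz|$, where
$\lambda_l(y)=l/\cos(ly)$. Thus $\lambda_l(y)$ is the length of the circle at
height $y$, and it increases with $|y|$. The cover of $X$ associated to a
primitive closed geodesic of length $l$ is $A_l$.

\smallskip\noindent
\textbf{Collar lemma} (\cite[Ch.~4]{Buser}; see also \cite{Hempel}).
\emph{The primitive closed geodesics of $X$ of length less than $1$ are simple
and finite in number. The subsets $\{\lambda_l\le 2\}$ of their annular covers
project injectively to pairwise disjoint annuli in $X$.}

\smallskip\noindent
Indeed, the usual collar, of half-width $\sinh^{-1}(1/\sinh(l/2))$, is the set
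$\{\lambda_l<l\coth(l/2)\}$, and $l\coth(l/2)>2$.

\smallskip\noindent
\textbf{Ahlfors--Schwarz lemma} (\cite{Ahlfors}, \cite[Ch.~1]{AhlforsBook}).
\emph{Let $\tau$ be a continuous conformal metric on a hyperbolic Riemann
surface. Suppose that near each point $p$ there is a smooth conformal metric
$\tau_p\le\tau$ of curvature $-1$ that agrees with $\tau$ at $p$. Then $\tau$
is at most the complete hyperbolic metric of the surface.}

\subsection{The construction}
Call a primitive closed geodesic $\alpha$ of $X$ \emph{short} if its length $l$
is less than $\epsilon$. For such $\alpha$, define $h>0$ by
$\lambda_l(h)=\epsilon$, and put $d=1/(2\epsilon)$. The function $\cos(ly)/l$
is $1$-Lipschitz and takes the value $2d$ at $y=h$, so it is at least $d$ on
$[h,h+d]$. Hence $h+d<\pi/(2l)$, and
\begin{equation}\label{eq:lambda}
\epsilon\le\lambda_l(y)\le 2\epsilon\le 2
\qquad\text{for } h\le|y|\le h+d .
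\end{equation}
By the collar lemma we may regard
\[
B_\alpha=\{|y|\le h\}\quad\subset\quad U_\alpha=\{|y|<h+d\}
\]
as annuli in $X$, and the $U_\alpha$ have disjoint closures. Let $B$ be the
union, possibly empty, of the $B_\alpha$.

Collapse each vertical segment $\{x=\text{const}\}$ of each $B_\alpha$ to a
point, and let $f\colon X\to Y$ be the quotient map. We call the circles
$f(B_\alpha)$ \emph{waists}. On $f(U_\alpha)$ we use the coordinate
\begin{equation}\label{eq:zeta}
\zeta=x+i\eta,\qquad \eta=\sign(y)\max\{|y|-h,\,0\},
\end{equation}
which identifies $f(U_\alpha)$ with $\{|\eta|<d\}=A_{\pi\epsilon}$. With these
charts $Y$ is a Riemann surface of finite type, and $f$ maps $X\setminus B$
biholomorphically onto the complement of the waists.

Let $\rho$ be the hyperbolic metric of $Y$. Straightening each map
$y\mapsto\eta$ to the linear map $[-h-d,h+d]\to[-d,d]$ gives a homotopy from
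$f$ to a homeomorphism. We use this homeomorphism to regard $\rho$ as a metric
on $S$. This is the metric of Theorem \ref{thm:main}.

\begin{lem}\label{lem:waist}
At every point of a waist, $\rho\le\pi\epsilon\,|d\zeta|$.
\end{lem}

\begin{proof}
By the Ahlfors--Schwarz lemma on $f(U_\alpha)=A_{\pi\epsilon}$, we have
$\rho\le\lambda_{\pi\epsilon}(\eta)\,|d\zeta|$ there. Set $\eta=0$.
\end{proof}

\begin{lem}\label{lem:systole}
We have $\sys(\rho)\ge\epsilon$.
\end{lem}

\begin{proof}
Use $f$ to carry $\sigma$ from $X\setminus B$ to $Y$. On $f(U_\alpha)$ the
result is $\lambda_l(h+|\eta|)\,|d\zeta|$, so it extends to a continuous
conformal metric $\tau$ on $Y$. Away from the waists $\tau$ has curvature $-1$.
Near a waist, the smooth metric $\lambda_l(h+\eta)\,|d\zeta|$ has curvature
$-1$, is at most $\tau$, and agrees with $\tau$ on the waist. The
Ahlfors--Schwarz lemma gives $\tau\le\rho$. It is therefore enough to show that
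every closed $\rho$-geodesic $\beta$ has $\tau$-length at least $\epsilon$.

Suppose that $\beta$ meets a waist $f(B_\alpha)$. Either $\beta$ stays in
$f(U_\alpha)$ and winds around it, or it runs from the waist to the boundary of
$f(U_\alpha)$ and later returns. Since $2d\ge1$, in both cases its
$|d\zeta|$-length inside $f(U_\alpha)$ is at least $1$. By \eqref{eq:lambda} we
have $\tau\ge\epsilon\,|d\zeta|$ there, and the claim follows.

Suppose that $\beta$ misses the waists. Then we may view it as a curve in
$X\setminus B$, where $\tau=\sigma$. It is neither trivial nor homotopic into a
puncture, so it is homotopic to a closed $\sigma$-geodesic. If that geodesic
has length at least $\epsilon$, so does $\beta$. Otherwise the geodesic is an
iterate of a short geodesic $\alpha$, and $\beta$ lifts to a closed curve
winding around the annular cover $A_l$ of $\alpha$. The lift has $|dz|$-length
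at least $1$. It avoids $\{|y|\le h\}$, so $\lambda_l>\epsilon$ along it, and
the claim follows again.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We recall Koebe's one-quarter theorem (see e.g.\ \cite{AhlforsBook}): if $F$ is
holomorphic and injective on the open disc of radius $r$ about $w_0$, then its
image contains the open disc of radius $r|F'(w_0)|/4$ about $F(w_0)$. In
particular, if $F$ omits the value $0$, then $|F'(w_0)/F(w_0)|\le 4/r$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:systole}, it remains to bound $\ell_\rho(\gamma)$. Let
$R=\{|t|\le1/4\}\subset W$, a band of area $2k$. We estimate the $\rho$-speed
of the Lipschitz curves $f\circ\gamma_t$ at points of $R$.

Outside $\phi^{-1}(B)$, the map $f\circ\phi$ is holomorphic, so the speed is
the function $u$ defined by $(f\circ\phi)^*\rho=u\,|dw|$. Set $u=0$ on
$\phi^{-1}(B)$. Since $\phi$ is at most two-to-one and $f$ is injective on
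$X\setminus B$,
\begin{equation}\label{eq:area}
\iint_R u^2\le 2\operatorname{Area}(Y,\rho)=4\pi|\chi(S)| .
\end{equation}

Now let $w_0\in R$ with $\phi(w_0)\in B_\alpha$. The disc of radius $1/4$ about
$w_0$ lies in $W$, and $\phi$ is injective on it. Lift $\phi$ on this disc to a
map $z(w)$ into the annular cover $A_l\subset\C/\Z$ of $\alpha$, with
$z(w_0)\in\{|y|\le h\}$. The lift is also injective, so $F=e^{2\pi iz}$ is
injective and omits $0$. Koebe's theorem gives $2\pi|z'(w_0)|\le16$. The map
$z\mapsto\zeta$ in \eqref{eq:zeta} is $1$-Lipschitz, and $f(\phi(w_0))$ lies on
a waist. So by Lemma \ref{lem:waist} the speed at $w_0$ is at most
\[
\pi\epsilon\,|z'(w_0)|\le 8\epsilon .
\]

Thus for every $t$ with $|t|\le1/4$,
\[
\ell_\rho(\gamma)\le\int_0^{4k}u(s+it)\,ds+32\,\epsilon k .
\]
Average over $t$, and apply the Cauchy--Schwarz inequality and
\eqref{eq:area}:
\begin{equation}\label{eq:final}
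\begin{split}
\ell_\rho(\gamma)&\le 2\iint_R u+32\,\epsilon k
\le 2\Big(2k\iint_R u^2\Big)^{1/2}+32\,\epsilon k\\
&\le 4\sqrt{2\pi|\chi(S)|\,k}+32\,\epsilon k .
\end{split}
\end{equation}
This proves the theorem when $S$ has no boundary.

If $S$ has boundary, apply this case to $\gamma$ in the double $DS$ of $S$
along $\partial S$. Both sides of $\partial S$ have negative Euler
characteristic, so its components are essential, non-peripheral and pairwise
non-isotopic in $DS$. After an isotopy we may assume that they are geodesics,
and we restrict the metric to $S$. Every closed geodesic of $S$ is a closed
geodesic of $DS$, so the systole does not decrease and the length of $\gamma$
does not change. Since $\chi(DS)=2\chi(S)$, inequality \eqref{eq:final} for
$DS$ is the stated bound.
\end{proof}

\subsection{Further remarks}

\begin{rem}
The term $32\,\epsilon k$ is optimal up to its coefficient. If $\alpha$ is a
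simple closed curve that is neither trivial nor homotopic into a puncture, then
$\gamma=\alpha^{k+1}$ can be drawn with $k$ double points, and
$\ell_\rho(\gamma)\ge(k+1)\sys(\rho)$ for every $\rho$. In particular, the
order $1/\sqrt k$ of the injectivity radius in Theorem \ref{thm:AGPS} cannot be
improved.
\end{rem}

\begin{rem}
The self-intersections of $\gamma$ enter the proof only through the count of
squares in Lemma \ref{lem:band}. This is why we never need $\gamma$ to be
primitive, filling, or in minimal position.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc.
\textbf{43} (1938), 359--364.

\bibitem{AhlforsBook}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function
theory}, McGraw-Hill, 1973.

\bibitem{AGPS}
T.~Aougab, J.~Gaster, P.~Patel and J.~Sapir, \emph{Building hyperbolic metrics
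suited to closed curves and applications to lifting simply}, Math. Res. Lett.
\textbf{24} (2017), 593--617. Numbering as in arXiv:1603.06303.

\bibitem{AS}
T.~Aougab and J.~Souto, \emph{Counting curve types}, Amer. J. Math.
\textbf{140} (2018), 1423--1441. arXiv:1606.06067.

\bibitem{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces},
Birkh\"auser, 1992.

\bibitem{Hempel}
J.~Hempel, \emph{Traces, lengths, and simplicity for loops on surfaces},
Topology Appl. \textbf{18} (1984), 153--161.

\bibitem{Patel}
P.~Patel, \emph{On a theorem of Peter Scott}, Proc. Amer. Math. Soc.
\textbf{142} (2014), 2891--2906.

\bibitem{Sapir}
J.~Sapir, \emph{Orbits of non-simple closed curves on a surface}, preprint,
2016. arXiv:1602.09093.

\bibitem{Scott}
P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London
Math. Soc. (2) \textbf{17} (1978), 555--565.

\bibitem{Tanigawa}
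H.~Tanigawa, \emph{Grafting, harmonic maps and projective structures on
surfaces}, J. Differential Geom. \textbf{47} (1997), 399--419.

\bibitem{Thurston}
W.~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of
surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\end{thebibliography}

\end{document}
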